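\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\cU{\mathcal{U}}
\def\cP{\mathcal{P}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\EH{E_{\rm H}}
\def\EB{E_{\rm Bog}}

\title[Bogoliubov's approximation on arbitrary graphs]{Validity of Bogoliubov's approximation for lattice bosons on arbitrary graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Bogoliubov's approximation gives the ground state energy of the Bose--Hubbard model with an error between $-U/8$ and $10U$ per site, where $U$ is the on-site repulsion. This holds for every finite connected graph, all ferromagnetic hopping amplitudes, every external potential and every particle number. No spectral gap, condensation or scaling limit is assumed. The order of the error is optimal and the constant $1/8$ is sharp. We deduce volume-independent bounds on the occupation numbers and, when there is no external potential, on the accuracy of Bogoliubov's excitation energies.
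\end{abstract}

\maketitle

\section{Introduction}

Bogoliubov's approximation \cite{Bog} has two steps. A gas of interacting bosons is replaced by a quadratic Hamiltonian, and this Hamiltonian is diagonalized. Nam, Napi\'orkowski and Solovej \cite{NNS} gave general conditions for the second step which require neither a spectral gap nor commuting one-body operators. This paper is about the first step. For lattice bosons with on-site repulsion we show that the replacement gives the correct ground state energy in comparable generality, and we find the optimal order of its error.

\subsection{Bose--Hubbard Hamiltonian}
Let $\Lambda$ be a finite set with $|\Lambda|\ge2$. Let $T$ be a real symmetric matrix on $\ell^2(\Lambda)$ with
$$T_{xy}\le0\quad\text{for } x\ne y,$$
such that the graph formed by the pairs with $T_{xy}<0$ is connected. The diagonal of $T$ is arbitrary and contains the external potential. We write $a_x^*,a_x$ for the creation and annihilation operators on the bosonic Fock space over $\ell^2(\Lambda)$, and put $n_x=a_x^*a_x$ and ${\rm d}\Gamma(T)=\sum T_{xy}a_x^*a_y$. For $U>0$, the Bose--Hubbard Hamiltonian \cite{FWGF} is
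$$
H={\rm d}\Gamma(T)+\frac U2\sum_{x}n_x(n_x-1).
$$
We fix the particle number $N\ge1$. The lowest eigenvalue $E_N$ of $H$ in this sector is simple by the Perron--Frobenius theorem. We denote the normalized ground state by $\Psi$ and expectations in it by $\langle\,\cdot\,\rangle$.

Functions on $\Lambda$ are identified with diagonal matrices, $\one$ is the constant function, and $r_\pm=\max(\pm r,0)$. The letter $C$ stands for numerical constants, independent of $\Lambda,T,U$ and $N$.

\subsection{Bogoliubov approximation}
The Hartree energy is
$$
\EH=\min\Big\{\langle u,Tu\rangle+\frac U2\sum_x|u_x|^4:\ \sum_x|u_x|^2=N\Big\}.
$$
It has a unique positive minimizer $u$, with density $\rho=u^2$. For a suitable Lagrange multiplier $\mu$,
$$
h:=T+U\rho-\mu\ge0,\qquad hu=0 .
$$
Completing a square gives the following exact identity on the $N$-particle sector:
\begin{equation}\label{eq:K}
H=\EH-\frac{UN}2+K,\qquad K:={\rm d}\Gamma(h)+\frac U2\sum_x(n_x-\rho_x)^2 .
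\end{equation}

Bogoliubov's prescription is to substitute $u_x+a_x$ for $a_x$ and to discard the cubic and quartic terms. It turns $K-UN/2$ into
$$
\mathbb H={\rm d}\Gamma(h+U\rho)+\frac U2\sum_x\rho_x(a_xa_x+a_x^*a_x^*).
$$
The one-body excitation operator and the ground state energy of $\mathbb H$ are
\begin{equation}\label{eq:xi}
\xi=\big(h^{1/2}(h+2U\rho)h^{1/2}\big)^{1/2},\qquad \EB=\frac12\Tr(\xi-h-U\rho),
\end{equation}
see \cite{GS,NNS,Der}. Because of the zero mode $u$, the diagonalization theorem is applied to $h+\eps$, followed by $\eps\downarrow0$. We may also take \eqref{eq:xi} as a definition. By \eqref{eq:K},
\begin{equation}\label{eq:e}
E_N-\EH-\EB=\inf\sigma(K)-e,\qquad e:=\frac12\Tr(\xi-h),
\end{equation}
where spectra refer to the $N$-particle sector.

\subsection{Validity conditions}
The usual argument for this prescription is that almost all particles occupy the state $u$. Rigorous results have accordingly been tied to particular limits.

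In the mean-field limit, the energy and the excitation spectrum were derived by Seiringer \cite{Sei}, by Grech and Seiringer \cite{GS} and by Lewin, Nam, Serfaty and Solovej \cite{LNSS}. Higher orders are treated in \cite{BPS} and the Gross--Pitaevskii limit in \cite{BBCS}. These works use a gap of $h$ above its zero mode. The gap may close at a controlled rate as $N\to\infty$ in the large boxes of \cite{DN} and in the double wells of \cite{ORS}.

In the thermodynamic limit, Bogoliubov's energy formula is known for several homogeneous three-dimensional gases. These include the charged gas \cite{LS,Sol}, a weakly interacting gas at high density \cite{GiS} and the dilute gas \cite{YY,FS,BBCOS}. A recent preprint \cite{OAI} also derives the depletion formula for the dilute gas.

For the Bose--Hubbard model, the leading order of the energy has been obtained at low density \cite{MNW} and at large coordination number \cite{FPP}. Lower bounds by quadratic Hamiltonians for a coherently driven version appear in \cite{JKKZ}. We know of no result that covers general inhomogeneous systems uniformly in the volume.

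There is a classical indication that condensation is not the relevant condition. Lieb and Liniger \cite{LL} found Bogoliubov's energy to be accurate at weak coupling in one dimension, where the approximation itself predicts a divergent depletion. The next example shows what can be hoped for on a lattice.

\begin{example}[Homogeneous case]
Let $\Lambda$ be a discrete torus in a fixed dimension and let $T=-t\Delta$, with eigenvalues $\eps(k)=2t\sum_i(1-\cos k_i)$. Then $\rho=N/|\Lambda|$ and
$$
\EH=\frac{U\rho^2}2|\Lambda|,\qquad e=\frac12\sum_k\Big(\sqrt{\eps(k)^2+2U\rho\,\eps(k)}-\eps(k)\Big).
$$
The zero-point energy per site, $e/|\Lambda|$, is of order $\min(U\rho,\sqrt{U\rho t})$.
\begin{itemize}
\item It is much larger than $U$ exactly when $\rho\gg1$ and $t\rho\gg U$.
\item At integer filling the Mott transition is expected when $t\rho$ is of order $U$ \cite{FWGF}. There $e/|\Lambda|$ is itself of order $U$.
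\item At half-integer filling and $t\to0$, we have $\inf\sigma(K)\to U|\Lambda|/8$ while $e\to0$.
\end{itemize}
\end{example}

Thus an error of order $U$ per site cannot be avoided. We will show that the error is never larger than this, whatever the graph, the potential and the filling.

\section{Main results}

Our main theorem concerns the energy.

\begin{theorem}[Ground state energy]\label{thm:energy}
For all $\Lambda$, $T$, $U$ and $N$ as above,
\begin{equation}\label{eq:main}
-\frac18\,U|\Lambda|\ \le\ E_N-\EH-\EB\ \le\ 10\,U|\Lambda| .
\end{equation}
The constant $1/8$ cannot be replaced by a smaller one.
\end{theorem}

Next we describe the ground state. The quadratic Hamiltonian predicts that $n_x$ has mean $\rho_x$ and variance
$$
\sigma_x^2:=\rho_x\,(h^{1/2}\xi^{-1}h^{1/2})_{xx}\le\rho_x ,
$$
where $\xi\ge h$ is inverted on $\{u\}^\perp$. Let $\bar\sigma^2$ be the average of $\sigma_x^2$ over $\Lambda$.

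\begin{theorem}[Occupation numbers]\label{thm:state}
For all $\Lambda$, $T$, $U$ and $N$,
\begin{align}
\frac1{|\Lambda|}\sum_x\big(\langle n_x\rangle-\rho_x\big)^2&\le25,\label{eq:density}\\
\frac1{|\Lambda|}\sum_x\Big|\big\langle(n_x-\rho_x)^2\big\rangle-\sigma_x^2\Big|&\le43\sqrt{1+\bar\sigma^2}.\label{eq:variance}
\end{align}
\end{theorem}

For the excitations we assume $T\one=0$, so that $T$ is the Laplacian of an arbitrary weighted graph. Then $\rho=N/|\Lambda|$ is constant and $h=T$. Let $\varphi_j$, $1\le j<|\Lambda|$, be real orthonormal eigenvectors of $T$ with eigenvalues $\eps_j>0$. Bogoliubov's excitation energies are $\xi_j=(\eps_j^2+2U\rho\,\eps_j)^{1/2}$. Put $a_j^*=\sum_x\varphi_j(x)a_x^*$.

\begin{theorem}[Elementary excitations]\label{thm:excitations}
Assume that $T\one=0$ and $N\ge|\Lambda|$, and let
$$
w_j:=\frac{\big\|\big(H-E_N-U(\rho-\frac12)-\xi_j\big)a_j^*\Psi\big\|}{\|a_j^*\Psi\|}.
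$$
Then
$$
\frac1{|\Lambda|}\sum_j\frac{w_j^2}{\xi_j+w_j}\le CU .
$$
\end{theorem}

We add some comments on these statements.

$\bullet$ The bounds are uniform in the volume and in $T$. They apply in dimension one, to graphs of arbitrarily large degree, and to each realization of a random potential or of random hopping. The operators $h$ and $\rho$ need not commute in Theorems \ref{thm:energy} and \ref{thm:state}.

$\bullet$ In the mean-field scaling $U=g/N$, the error in \eqref{eq:main} is at most $10g|\Lambda|/N$, with no dependence on a gap. In the example, Theorem \ref{thm:energy} resolves the zero-point energy in the whole range $\rho\gg1$, $t\rho\gg U$.

$\bullet$ By \eqref{eq:density}, the Hartree density is correct to within five particles per site in the root mean square sense, however large the filling is.

$\bullet$ By Theorem \ref{thm:excitations}, all but $|\Lambda|/R$ of the modes satisfy $w_j\le\sqrt{CRU\xi_j}+CRU$, for any $R\ge1$. For such a mode with $\xi_j\gg RU$, the vector $a_j^*\Psi$ is an approximate eigenvector with excitation energy $\xi_j$.

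$\bullet$ The results have limitations. They give no useful information in the dilute regime $N\ll|\Lambda|$. The proofs use both the sign of the hopping and the on-site form of the interaction. Theorem \ref{thm:excitations} does not exclude further low-lying states. The best constant on the right of \eqref{eq:main} lies between $1/8$ and $10$, and we have not determined it.

\subsection*{Sketch of the proof}
We represent wave functions by homogeneous polynomials $\psi(z)$, $z\in\C^\Lambda$. In the phases of the variables $z_x$ the interaction becomes a Laplacian, as in the exact phase model of \cite{ADS} and the stochastic method of \cite{CCD}. For the lower bound we evaluate the eigenvalue equation at a maximum of $|\psi|$ times a Gaussian, in the spirit of Barta's inequality \cite{Bar}. The Gaussian comes from the Riccati equation that diagonalizes $\mathbb H$. The key point is to maximize over a polydisc. Then the terms which Bogoliubov discards can be bounded below site by site.

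This argument allows perturbations, which we need later. For $\cU=\diag(U_x)\ge0$ define
$$
e(\cU):=\frac12\Tr\Big[\big(h^{1/2}(h+2\cU\rho)h^{1/2}\big)^{1/2}-h\Big].
$$

\begin{theorem}[General lower bound]\label{thm:lower}
For all $U_x\ge0$ and $d_x\in\R$,
$$
{\rm d}\Gamma(h)+\frac12\sum_xU_x(n_x-\rho_x-d_x)^2\ge e(\cU)-\sum_xU_x\Big(\frac18+\frac{(d_x)_-}2\Big).
$$
\end{theorem}

For the upper bound we differentiate the eigenvalue equation twice. The Hessian of $\log\psi$ then solves Bogoliubov's Riccati equation, up to a fourth-derivative term and a drift term. The first is controlled because $\psi$ is a stable polynomial. This Lee--Yang type property goes back to \cite{SF} for quantum spins; see \cite{BB,BBL} for the general theory and \cite{WBGL,Wei} for recent applications to ground states. The drift is removed by adding a weak non-symmetric hopping, chosen by Brouwer's theorem. Theorem \ref{thm:lower} controls the effect of this addition.

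\medskip
\noindent\textbf{Organization of the paper.} Theorem \ref{thm:lower} is proved in Section \ref{sec:lower} and Theorem \ref{thm:energy} in Section \ref{sec:upper}. Sections \ref{sec:state} and \ref{sec:exc} deduce Theorems \ref{thm:state} and \ref{thm:excitations}. The facts about stable polynomials are proved in the Appendix.

\section{Ground state energy: lower bound}\label{sec:lower}

Define
$$
A:=u^{-1}hu,\qquad L:=uhu=\rho A=A^{\top}\rho .
$$
We call a real matrix a \emph{generator} if its rows sum to zero and its off-diagonal entries are nonpositive. The matrix $A$ is an irreducible generator, and for real $f$
\begin{equation}\label{eq:L}
2\langle f,Lf\rangle=-\sum_{x,y}\rho_xA_{xy}(f_x-f_y)^2 .
\end{equation}
We identify the $N$-particle space with the space $\cP_N$ of homogeneous polynomials of degree $N$ on $\C^\Lambda$, by setting $a_x^*=u_xz_x$ and $a_x=u_x^{-1}\partial_{z_x}$. Then
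$$
n_x=z_x\partial_{z_x},\qquad{\rm d}\Gamma(h)=\sum_x(Az)_x\partial_{z_x}.
$$
The following is a standard reformulation of the diagonalization.

\begin{lemma}[Riccati equation]\label{lem:riccati}
There is a real symmetric matrix $M$ with
$$
0\le M\le\rho,\qquad M\cU M+MA+A^\top M=2L,\qquad\Tr(\cU M)=2e(\cU).
$$
\end{lemma}

\begin{proof}
Put $k=\cU\rho$ and $h_\eps=h+\eps$ with $\eps>0$, and let
$$
\xi_\eps=\big(h_\eps^{1/2}(h_\eps+2k)h_\eps^{1/2}\big)^{1/2},\qquad g=h_\eps^{-1/2}\xi_\eps h_\eps^{-1/2},\qquad P=2(1+g)^{-1}.
$$
Since $\xi_\eps\ge h_\eps$, we have $g\ge1$ and $0\le P\le1$. The identity $gh_\eps g=h_\eps+2k$ gives
$$
PkP+Ph_\eps+h_\eps P=2h_\eps,\qquad h_\eps+kP=(1+g)h_\eps g(1+g)^{-1}.
$$
The second formula shows that $\Tr(kP)=\Tr(\xi_\eps-h_\eps)$. Take for $M$ a limit point of $uPu$ as $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\psi$ be a homogeneous polynomial eigenfunction of the operator, with eigenvalue $\lambda$. With $M$ from Lemma \ref{lem:riccati}, let $z$ be a maximum point of
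$$
F(z)=\log|\psi(z)|-\frac12\langle z,(\rho-M)z\rangle
$$
on the closed polydisc $\{|z_x|\le1\text{ for all }x\}$. Then $\psi(z)\ne0$. All quantities below are evaluated at this point. Define real numbers by
$$
\alpha_x+i\beta_x=\bar z_x(Mz)_x,\qquad\delta_x=\rho_x(|z_x|^2-1)\le0 .
$$

The first-order conditions for a maximum are
\begin{equation}\label{eq:first}
\frac{\partial_{z_x}\psi}\psi=\big((\rho-M)\bar z\big)_x+\nu_x\bar z_x,\qquad\nu_x\ge0,\qquad\nu_x\delta_x=0 .
\end{equation}
In particular, $n_x\psi/\psi=\rho_x+\delta_x+\nu_x-\alpha_x+i\beta_x$.

The rotation $z_x\mapsto e^{i\theta}z_x$ preserves the polydisc, so $\partial_\theta^2F\le0$. Along it, the second derivative of $\log|\psi|$ is $-\Re(z_x\partial_{z_x})^2\log\psi$. That of $\frac12\langle z,(\rho-M)z\rangle$ is $\alpha_x-M_{xx}|z_x|^2$. Using $M_{xx}\le\rho_x$, we get
$$
\Re(z_x\partial_{z_x})^2\log\psi\ge M_{xx}|z_x|^2-\alpha_x\ge M_{xx}+\delta_x-\alpha_x .
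$$
Consequently,
\begin{equation}\label{eq:pot}
\Re\frac{(n_x-\rho_x-d_x)^2\psi}\psi\ge(\delta_x+\nu_x-\alpha_x-d_x)^2-\beta_x^2+M_{xx}+\delta_x-\alpha_x .
\end{equation}

We turn to the kinetic term. If $\nu_x>0$, then $|z_x|=1$, and so
$$\Re\,\bar z_x(Az)_x=\sum_{y\ne x}|A_{xy}|\,(1-\Re\,\bar z_xz_y)\ge0.$$
Therefore \eqref{eq:first} and the Riccati equation yield
\begin{equation}\label{eq:kin}
\begin{aligned}
\Re\frac{{\rm d}\Gamma(h)\psi}\psi&\ge\Re\langle(\rho-M)z,Az\rangle\\
&=\frac12\sum_xU_x|(Mz)_x|^2\ge\frac12\sum_xU_x(\alpha_x^2+\beta_x^2).
\end{aligned}
\end{equation}
The last step uses $|z_x|\le1$ once more.

When \eqref{eq:pot} and \eqref{eq:kin} are combined, the terms $\beta_x^2$ cancel:
$$
\lambda\ge e(\cU)+\frac12\sum_xU_x\Big[(\delta_x+\nu_x-\alpha_x-d_x)^2+\alpha_x^2+\delta_x-\alpha_x\Big].
$$
If $\delta_x=0$, the bracket is at least $\alpha_x^2-\alpha_x\ge-\frac14$. Otherwise $\nu_x=0$. With $y=\delta_x-\alpha_x-d_x$, the bracket is then at least $y^2+y+d_x\ge d_x-\frac14$.
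\end{proof}

\section{Ground state energy: upper bound}\label{sec:upper}

A polynomial is called \emph{stable} if it does not vanish when all variables have positive imaginary part. For an irreducible generator $B$, consider the operator
$$
K_B:=\sum_x(Bz)_x\partial_{z_x}+\frac U2\sum_x(n_x-\rho_x)^2\quad\text{on }\cP_N .
$$
It is in general not self-adjoint, and $K_A=K$. The next two lemmas are proved in the Appendix. The first is an instance of the known theory of stability preservers \cite{BB}.

\begin{lemma}[Stability]\label{lem:stable}
The eigenvalue of $K_B$ with the smallest real part is real and simple. Its eigenvector $\psi$, normalized by $\psi(\one)=1$, has positive coefficients, depends continuously on $B$, and is stable.
\end{lemma}

For such a polynomial put $\Phi(s)=\log\psi(e^s)$, $s\in\R^\Lambda$. We write $\partial_x=\partial/\partial s_x$, $\partial_f=\sum f_x\partial_x$ and $\Delta=\sum\partial_x^2$. Let
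$$
m=\nabla\Phi(0),\qquad M=\nabla^2\Phi(0),\qquad c_{xy}(s)=-\partial_x\partial_y\Phi(s)\quad(x\ne y).
$$
We abbreviate $c_{xy}=c_{xy}(0)$ and define the antisymmetric quantity
$$j_{xy}=(\partial_x-\partial_y)c_{xy}(s)\big|_{s=0}.$$
By homogeneity, $\sum m_x=N$ and the rows of $\nabla^2\Phi(s)$ sum to zero. Hence
\begin{equation}\label{eq:hom}
M_{xx}=\sum_{y\ne x}c_{xy},\quad\langle f,Mf\rangle=\frac12\sum_{x\ne y}c_{xy}(f_x-f_y)^2,\quad\partial_x\Delta\Phi(0)=\sum_{y\ne x}j_{xy}.
\end{equation}
Sums over $x\ne y$ run over ordered pairs.

\begin{lemma}[Cumulant bounds]\label{lem:cumulants}
Let $\psi\in\cP_N$ be stable with nonnegative coefficients. Then for all $x\ne y$ and $f\in\R^\Lambda$,
$$
c_{xy}\ge0,\qquad M\le\diag(m),\qquad|j_{xy}|\le2c_{xy},\qquad-\partial_f^2\Delta\Phi(0)\le10\langle f,Mf\rangle .
$$
\end{lemma}

We also need to estimate the trace of an approximate solution of the Riccati equation without using a gap. We do this by the return-difference argument of control theory \cite{Kal}.

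\begin{lemma}[Riccati inequality]\label{lem:comparison}
Let $\kappa\ge0$. If $M$ is a real symmetric matrix with
$$UM^2+MA+A^\top M\le2L+2\kappa M,$$
then $\frac U2\Tr M\le e+\kappa|\Lambda|$.
\end{lemma}

\begin{proof}
Put $G=A-\kappa$ and $F=G+UM$. For real $\omega\ne0$ the hypothesis gives
$$
(F+i\omega)^*(F+i\omega)\le(G^\top-i\omega)(G+i\omega)+2UL .
$$
The spectrum of $G$ is real, and $G^\top L=LG$. So the right side equals
$$(G^\top-i\omega)(G^2+\omega^2+2UL)(G-i\omega)^{-1}.$$
We take determinants, conjugate by $u$, and use $\det(1+XY)=\det(1+YX)$:
\begin{align*}
|\det(F+i\omega)|^2&\le\det\big((h-\kappa)^2+\omega^2+2U\rho h\big)\\
&=\det\big((h-\kappa)^2+\omega^2+2Uh^{1/2}\rho h^{1/2}\big)\le\det(\xi^2+\kappa^2+\omega^2).
\end{align*}
For every $\zeta\in\C$,
$$\lim_{R\to\infty}\int_{-R}^R\log\frac{|\zeta+i\omega|^2}{\omega^2}\,d\omega=2\pi|\Re\zeta|.$$
Applying this to the eigenvalues on both sides, we obtain
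$$\Tr F\le\Tr\sqrt{\xi^2+\kappa^2}\le\Tr\xi+\kappa|\Lambda|.$$
The claim follows because $\Tr F=\Tr h-\kappa|\Lambda|+U\Tr M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
By \eqref{eq:e}, the lower bound is Theorem \ref{thm:lower} with $U_x=U$ and $d=0$. Steps 1--3 prove the upper bound.

\medskip
\noindent\textbf{Step 1.} We choose the auxiliary hopping. Given rates $q_{xy}\in[0,UN/\rho_x]$, $x\ne y$, define a generator $Q$ by
$$(Qf)_x=\sum_{y\ne x}q_{xy}(f_x-f_y).$$
Let $\psi$ be the eigenvector of Lemma \ref{lem:stable} for $B=A+Q$, and let $\lambda$ be its eigenvalue. By Lemma \ref{lem:cumulants}, $|j_{xy}|\le2m_x\le2N$. Thus $q\mapsto\big(U(j_{xy})_-/(2\rho_x)\big)_{x\ne y}$ is a continuous map of a compact box into itself. Brouwer's theorem provides rates such that
\begin{equation}\label{eq:fixed}
\rho_xq_{xy}=\frac U2(j_{xy})_- .
\end{equation}
We fix these rates. Regarding $\rho$ as a vector, we find from \eqref{eq:hom} that
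\begin{equation}\label{eq:div}
(Q^\top\rho)_x=\sum_{y\ne x}(\rho_xq_{xy}-\rho_yq_{yx})=-\frac U2\sum_{y\ne x}j_{xy}=-\frac U2\partial_x\Delta\Phi(0).
\end{equation}

In terms of $\Phi$, the eigenvalue equation is the identity
\begin{equation}\label{eq:HJ}
\lambda=\sum_{x,y}B_{xy}e^{s_y-s_x}\partial_x\Phi+\frac U2|\nabla\Phi-\rho|^2+\frac U2\Delta\Phi,\qquad s\in\R^\Lambda .
\end{equation}
Its gradient at $s=0$ is
$$B^\top m+UM(m-\rho)+\frac U2\nabla\Delta\Phi(0)=0.$$
The matrix $A^\top$ annihilates the vector $\rho$. Together with \eqref{eq:div}, this gives
$$(B+UM)^\top(m-\rho)=0.$$
Since $c_{xy}\ge0$, the matrix $B+UM$ is an irreducible generator. The kernel of its transpose is therefore spanned by a positive vector. The entries of $m-\rho$ sum to zero, so
\begin{equation}\label{eq:m}
m=\rho,\qquad\lambda=\frac U2\Tr M .
\end{equation}

\noindent\textbf{Step 2.} We estimate $\lambda$. Differentiate \eqref{eq:HJ} twice at $s=0$ in a real direction $f$. Using \eqref{eq:m} and \eqref{eq:L}, we get
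\begin{equation}\label{eq:second}
\begin{aligned}
U|Mf|^2&+2\langle Mf,Af\rangle-2\langle f,Lf\rangle\\
&=\sum_{x\ne y}\rho_xq_{xy}(f_x-f_y)^2-2\langle Mf,Qf\rangle-\frac U2\partial_f^2\Delta\Phi(0).
\end{aligned}
\end{equation}
By \eqref{eq:fixed} and Lemma \ref{lem:cumulants}, $\rho_xq_{xy}+\rho_yq_{yx}\le Uc_{xy}$ and $0\le M\le\rho$. Hence
$$
\sum_{x\ne y}\rho_xq_{xy}(f_x-f_y)^2\le U\langle f,Mf\rangle,\qquad\sum_{y\ne x}q_{xy}\le\frac{UM_{xx}}{\rho_x}\le U .
$$
These two bounds and the Cauchy--Schwarz inequality imply
$$
\langle Qf,MQf\rangle\le\sum_x\rho_x(Qf)_x^2\le U^2\langle f,Mf\rangle ,
$$
and so $|\langle Mf,Qf\rangle|\le U\langle f,Mf\rangle$. The last term of \eqref{eq:second} is at most $5U\langle f,Mf\rangle$ by Lemma \ref{lem:cumulants}. In total, the right side of \eqref{eq:second} is at most $8U\langle f,Mf\rangle$. Lemma \ref{lem:comparison} with $\kappa=4U$ now gives
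\begin{equation}\label{eq:lambda}
\lambda\le e+4U|\Lambda| .
\end{equation}

\noindent\textbf{Step 3.} We remove the auxiliary hopping. With $b_x=a_x/u_x$, we have
$$K_B-K=\sum_{x\ne y}\rho_xq_{xy}(b_x^*-b_y^*)b_x.$$
The self-adjoint part of $(b_x^*-b_y^*)b_x$ is
$$\tfrac12(b_x-b_y)^*(b_x-b_y)+\tfrac12(b_x^*b_x-b_y^*b_y).$$
Dropping the squares, we obtain
$$
\Re K_B\ge K+W,\qquad W=\sum_xv_x(n_x-\rho_x),\qquad v_x=\frac{(Q^\top\rho)_x}{2\rho_x},
$$
where we used $\sum\rho_xv_x=0$. By \eqref{eq:div}, $|v_x|\le UM_{xx}/(2\rho_x)\le U/2$. Since $\lambda$ is a real eigenvalue of $K_B$, we have $\inf\sigma(K+W)\le\lambda$.

Next apply Theorem \ref{thm:lower} with $d=-2v/U$, so that $|d_x|\le1$:
$$
K+2W={\rm d}\Gamma(h)+\frac U2\sum_x\big[(n_x-\rho_x-d_x)^2-d_x^2\big]\ge e-\frac98U|\Lambda| .
$$
Finally, evaluate $K=2(K+W)-(K+2W)$ in a ground state of $K+W$. By \eqref{eq:lambda},
$$
\inf\sigma(K)\le2\lambda-e+\frac98U|\Lambda|\le e+\frac{73}8U|\Lambda| .
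$$

\noindent\textbf{Step 4.} We show that $1/8$ is sharp. Let $T$ be $\tau$ times the projection onto $\{\one\}^\perp$. Let $\rho=N/|\Lambda|$ be an integer and take $\tau=U/(8\rho)$. The state with exactly $\rho$ particles on each site gives
$$\inf\sigma(K)\le\rho\Tr h=(|\Lambda|-1)\,U/8.$$
On the other hand, as $\rho\to\infty$,
$$
e=\frac{|\Lambda|-1}2\Big(\sqrt{\tau^2+U^2/4}-\tau\Big)\longrightarrow(|\Lambda|-1)\,U/4.
$$
It remains to let $|\Lambda|\to\infty$.
\end{proof}

\section{Occupation numbers}\label{sec:state}

From now on we write $d_x=\langle n_x\rangle-\rho_x$ and $V_x=\langle(n_x-\rho_x)^2\rangle$.

\begin{proof}[Proof of Theorem \ref{thm:state}]
Since $\sum d_x=0$, we have $\sum(d_x)_-=\frac12\sum|d_x|$. Take the expectation of Theorem \ref{thm:lower} with this $d$, and use Theorem \ref{thm:energy}:
$$
e+10U|\Lambda|\ge\langle K\rangle\ge e-\frac U8|\Lambda|-\frac U4\sum_x|d_x|+\frac U2\sum_xd_x^2 .
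$$
The root mean square $r$ of $d$ thus satisfies $r^2-r/2\le81/4$. Hence $r\le5$, which is \eqref{eq:density}.

For the variances we first note that $e(\cU)$ is a convex function of $\cU^{-1}$. Indeed, with $\chi_\omega=2uh(h^2+\omega^2)^{-1}u\ge0$,
$$
e(\cU)=\frac1{4\pi}\int_\R\Big[\log\det(\cU^{-1}+\chi_\omega)-\log\det\cU^{-1}\Big]d\omega .
$$
The second derivative of the integrand with respect to $\cU^{-1}$, in a direction $Y$, is
$$\Tr\big[(\cU Y)^2\big]-\Tr\big[((\cU^{-1}+\chi_\omega)^{-1}Y)^2\big].$$
It is nonnegative because $0\le(\cU^{-1}+\chi_\omega)^{-1}\le\cU$.

Differentiating the definition of $e(\cU)$ gives $\partial e/\partial U_x=\sigma_x^2/2$ at $\cU=U$. By convexity, for $U_x=\theta_xU$ with $\theta_x>0$,
$$
e(\cU)\ge e+\frac U2\sum_x\sigma_x^2\,(1-\theta_x^{-1}).
$$
We combine this with Theorem \ref{thm:lower}, without shift, and with Theorem \ref{thm:energy}. For all $\theta_x\in(0,2]$ we obtain
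\begin{equation}\label{eq:theta}
\sum_x(1-\theta_x)\big(V_x-\theta_x^{-1}\sigma_x^2\big)\le21|\Lambda| .
\end{equation}
Choose $\theta_x=1-\tau\,{\rm sign}(V_x-\sigma_x^2)$ with $0<\tau\le\frac12$. Then the left side of \eqref{eq:variance} is at most $21/\tau+2\tau\bar\sigma^2$. Taking $\tau=\frac12(1+\bar\sigma^2)^{-1/2}$ proves \eqref{eq:variance}.
\end{proof}

\section{Elementary excitations}\label{sec:exc}

In this section $T\one=0$ and $\rho\ge1$ is constant. We need one more consequence of stability, which is proved in the Appendix.

\begin{lemma}[Moment comparison]\label{lem:logconcave}
For each $x$, $\ \langle(n_x-\rho)^4\rangle\le C\big(1+\langle|n_x-\rho|\rangle\big)^4$.
\end{lemma}

\begin{lemma}[Fourth moments]\label{lem:fourth}
The numbers $\eta_x:=1+|d_x|+\rho^{-2}\langle(n_x-\rho)^4\rangle$ satisfy $\sum_x\eta_x\le C|\Lambda|$.
\end{lemma}

\begin{proof}
By the Perron--Frobenius theorem, $E_N$ is also the lowest energy on $\ell^2(\Lambda^N)$ without symmetry restriction. Adding a particle in the constant state to the $(N-1)$-particle ground state shows that $E_N\le E_{N-1}+U\rho$.

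Let $x$ maximize $\langle n_x\rangle$. Then $\sum_yT_{xy}\langle a_x^*a_y\rangle\ge0$ by the Cauchy--Schwarz inequality. Therefore
$$
E_{N-1}\langle n_x\rangle\le\langle a_x^*Ha_x\rangle\le E_N\langle n_x\rangle-U\langle n_x(n_x-1)\rangle .
$$
It follows that $\langle n_x\rangle\le\rho+1$ at this site, and hence at every site. Thus $\langle|n_x-\rho|\rangle^2\le\min(V_x,9\rho^2)$, and Lemma \ref{lem:logconcave} gives
$$
\langle(n_x-\rho)^4\rangle\le C\big(1+\min(V_x,9\rho^2)\big)^2\le C\rho^2\big(1+(V_x-2\rho)_+\big).
$$
In \eqref{eq:theta} take $\theta_x=\frac12$ where $V_x>2\rho$, and $\theta_x=1$ elsewhere. As $\sigma_x^2\le\rho$, this yields $\sum(V_x-2\rho)_+\le42|\Lambda|$. The sum of the $|d_x|$ is controlled by \eqref{eq:density}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:excitations}]
We complete squares with operators whose commutators are only approximately constant, as Lieb and Solovej did in \cite{LS}. Our operators carry the local phase, so no condensation is needed.

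\medskip
\noindent\textbf{Step 1.} We introduce the on-site operators. Let $\Theta_x$ be the shift in the polar decomposition $a_x=\Theta_x\sqrt{n_x}$. Put
$$\tilde n_x=n_x-\rho,\qquad D_x=\tfrac12U\sqrt\rho\;\Theta_x\tilde n_x.$$
Then $D_x^*D_x\le U^2\rho\,\tilde n_x^2/4$, and direct computation gives
\begin{align*}
[D_x,D_x^*]&=\tfrac14U^2\rho\,\big(2\tilde n_x+1+\rho^2\,1_{\{n_x=0\}}\big),\\
[a_x,D_x^*]&=\tfrac12U\sqrt\rho\,\Big(\sqrt{n_x+1}+\frac{\tilde n_x}{\sqrt{n_x+1}+\sqrt{n_x}}\Big),\\
[K,a_x^*]&=\sum_yT_{xy}a_y^*+2D_x^*+R_x^*,
\end{align*}
where
$$R_x^*=U\Theta_x^*\Big(\big(\sqrt{n_x+1}-\sqrt\rho\big)(\tilde n_x+1)-\tfrac12\sqrt{n_x+1}\Big).$$

The second commutator differs from $\frac U2(\rho+\tilde n_x)$ by at most $CU(1+\tilde n_x^4/\rho^2)$. For $|\tilde n_x|\le\rho/2$ this follows from Taylor's formula. For $|\tilde n_x|>\rho/2$, every term is bounded by $CU\tilde n_x^2\le CU\tilde n_x^4/\rho^2$. Moreover,
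$$\rho^2\,1_{\{n_x=0\}}\le\tilde n_x^4/\rho^2,\qquad|\sqrt{n_x+1}-\sqrt\rho|\le|\tilde n_x+1|/\sqrt\rho.$$
We conclude that
\begin{equation}\label{eq:errors}
\begin{gathered}
|\langle[D_x,D_x^*]\rangle|\le CU^2\rho\,\eta_x,\qquad|\langle[a_x,D_x^*]\rangle-U\rho/2|\le CU\eta_x,\\
\|R_x\Psi\|^2+\|R_x^*\Psi\|^2\le CU^2\rho\,\eta_x .
\end{gathered}
\end{equation}

\noindent\textbf{Step 2.} We complete the squares. Put $D_j=\sum_x\varphi_j(x)D_x$, define $R_j$ in the same way, and let
$$
\omega_j^\pm=\tfrac12(\xi_j\pm\eps_j),\qquad P_j=D_j+\omega_j^+a_j,\qquad S_j=D_j-\omega_j^-a_j .
$$
We have $\omega_j^+\omega_j^-=U\rho\,\eps_j/2$ and $\sum_j\omega_j^-=e$. Omitting the index $j$, one checks that
\begin{align*}
\eps a^*a+\frac2{U\rho}D^*D&=\frac\eps{\xi\omega^+}P^*P+\frac\eps{\xi\omega^-}S^*S\\
&=\frac\eps{\xi\omega^+}P^*P+\frac\eps{\xi\omega^-}SS^*+\omega^-\\
&\qquad+\frac{2\eps}\xi\Big([a,D^*]-\frac{U\rho}2\Big)-\frac\eps{\xi\omega^-}[D,D^*].
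\end{align*}
The coefficients satisfy $\eps/\xi\le1$ and
$$
\frac1{\eps+2U\rho}\le\frac\eps{\xi\omega^+}\le\frac\eps{\xi\omega^-}\le\frac2{U\rho}.
$$
The sum over $j$ of $\eps_ja_j^*a_j+2D_j^*D_j/(U\rho)$ is at most $K$. The commutators of the mode $j$ are averages of the on-site commutators with weights $\varphi_j(x)^2$, and $\sum_j\varphi_j(x)^2\le1$. Thus Theorem \ref{thm:energy}, \eqref{eq:errors} and Lemma \ref{lem:fourth} imply
\begin{equation}\label{eq:vacuum}
\sum_j\frac{\|P_j\Psi\|^2+\|S_j^*\Psi\|^2}{\eps_j+U\rho}\le CU|\Lambda| .
\end{equation}

\noindent\textbf{Step 3.} We pass to the spectrum. Regard $K'=K-\langle K\rangle$ as an operator on the whole Fock space. On the $(N+1)$-particle sector it equals $H-E_N-U(\rho-\frac12)$. Since $K'\Psi=0$, Step 1 gives
$$
(K'-\xi_j)a_j^*\Psi=(2S_j^*+R_j^*)\Psi,\qquad(K'-\xi_j)a_j\Psi=-(2P_j+R_j)\Psi .
$$
Let $r_j$ be the larger of the norms of these two vectors, and set
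$$
\gamma_j=\frac{r_j^2}{\eps_j+U\rho}+U\sum_x\varphi_j(x)^2|d_x| .
$$
By \eqref{eq:vacuum}, \eqref{eq:errors}, Bessel's inequality and Lemma \ref{lem:fourth}, we have $\sum_j\gamma_j\le CU|\Lambda|$.

It remains to take account of the norm $X_j=\|a_j^*\Psi\|\ge\max(1,\|a_j\Psi\|)$. The double commutator $[a_j,[K,a_j^*]]$ has expectation
$$
\eps_j+U\rho+\frac U2+2U\sum_x\varphi_j(x)^2d_x=\langle a_jK'a_j^*\rangle+\langle a_j^*K'a_j\rangle\le2\xi_jX_j^2+2r_jX_j .
$$
Hence $r_j^2\le\gamma_j(\eps_j+U\rho)\le2\gamma_j(\gamma_j+\xi_jX_j^2+r_jX_j)$. The ratio $\bar w_j=r_j/X_j\ge w_j$ therefore satisfies
$$\bar w_j^2\le2\gamma_j(\gamma_j+\xi_j+\bar w_j).$$
Considering the cases $\bar w_j\le\gamma_j$ and $\bar w_j>\gamma_j$, we find $\bar w_j^2/(\xi_j+\bar w_j)\le4\gamma_j$. The function $w\mapsto w^2/(\xi_j+w)$ is increasing, so summation over $j$ completes the proof.
\end{proof}

\section{Appendix}

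Here we prove the three lemmas that rest on stable polynomials. A homogeneous stable polynomial does not vanish when all variables lie in one and the same open half-plane whose boundary contains $0$.

\begin{proof}[Proof of Lemma \ref{lem:stable}]
In the basis of monomials, $-K_B$ is irreducible with nonnegative off-diagonal entries. The Perron--Frobenius theorem gives all assertions except stability. It also shows that $\psi$ is a limit of multiples of $e^{-tK_B}(\sum_xz_x)^N$ as $t\to\infty$. By Hurwitz's theorem, a nonzero limit of stable polynomials in $\cP_N$ is stable. By the Trotter formula, it thus suffices to treat the terms of $K_B$ separately.

The first-order term generates $\psi(z)\mapsto\psi(e^{-tB}z)$. This preserves stability because $e^{-tB}$ is a stochastic matrix. The operators $e^{tn_x}$, $t\in\R$, rescale a variable and also preserve it. Finally,
$$e^{-tn_x^2}=\lim_{k\to\infty}\big(1-tn_x^2/k\big)^k,$$
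so we only need to consider $1+\eps n_x$ for real $\eps$ with $|\eps|<1/N$.

Fix all variables in the upper half-plane. Then $n_x\psi/\psi=\sum_iz_x/(z_x-r_i)$, where the zeros $r_i$ of $\psi$ in the variable $z_x$ lie in the closed lower half-plane. There are at most $N$ of them. The map $r\mapsto z_x/(z_x-r)$ sends this half-plane into a closed disc whose boundary passes through $0$ and $1$. That disc meets $\R$ in $[0,1]$. By convexity, $n_x\psi/\psi$ is either non-real or lies in $[0,N]$. Hence $(1+\eps n_x)\psi\ne0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cumulants}]
We use the Helton--Vinnikov theorem \cite{HV} in the form given in \cite{LPR}. Let $p(t,\alpha,\beta)$ be a real homogeneous polynomial with $p(1,0,0)=1$, whose zeros in $t$ are real for all real $\alpha,\beta$. Then $p=\det(t+\alpha X+\beta Y)$ for some real symmetric matrices $X,Y$. Marcus, Spielman and Srivastava \cite{MSS} used such representations in a similar way to find the signs of logarithmic derivatives.

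For real vectors $a,b$ the theorem applies to $\psi(t\one+\alpha a+\beta b)/\psi(\one)$. The spectrum of $X$ lies in $[\min a,\max a]$, since $\psi(t\one-a)\ne0$ for real $t$ outside this interval. The same holds for $Y$ and $b$.

Let $\ell=\log\psi$, and let $D_a$ be the derivative in the variables $z$ in the direction $a$. Fix $y\in\Lambda$, take for $b$ the unit vector at $y$, and write $D=D_b$. Then $0\le Y\le1$, and at $z=\one$
\begin{equation}\label{eq:traces}
\begin{gathered}
D_a^2\ell=-\Tr X^2,\qquad DD_a\ell=-\Tr(XY),\qquad D^2D_a\ell=2\Tr(XY^2),\\
DD_a^2\ell=2\Tr(X^2Y),\qquad D^2D_a^2\ell=-4\Tr(X^2Y^2)-2\Tr(XYXY).
\end{gathered}
\end{equation}

The first formula gives $\langle f,Mf\rangle=\sum m_xf_x^2+D_f^2\ell\le\sum m_xf_x^2$. If $a$ is the unit vector at $x\ne y$, then $X\ge0$, and
$$
c_{xy}=\Tr(XY)\ge0,\qquad|\partial_yc_{xy}(0)|=\big|\Tr\big(X(Y-2Y^2)\big)\big|\le c_{xy}.
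$$
By symmetry in $x$ and $y$, this proves $|j_{xy}|\le2c_{xy}$.

For the last bound take $a=f-f_y\one$, so that $a_y=0$. Let $a^2$ be its entrywise square and put
$$
g_y:=\sum_{x\ne y}c_{xy}(f_x-f_y)^2=-DD_{a^2}\ell .
$$
The polynomial $\psi(1/z)\prod_xz_x^N$ is again homogeneous and stable, with nonnegative coefficients. By \eqref{eq:traces}, its logarithm $\tilde\ell$ satisfies $DD_a^2\tilde\ell\ge0$ at $\one$. Expanding $(1+\eps a)^{-1}=1-\eps a+\eps^2a^2+O(\eps^3)$ shows that
$$DD_a^2\tilde\ell=-DD_a^2\ell-2DD_{a^2}\ell.$$
Therefore $\Tr(X^2Y)\le g_y$.

By homogeneity and the chain rule,
$$
\partial_y^2\partial_f^2\Phi(0)=\partial_y^2\partial_a^2\Phi(0)=(D+D^2)(D_a^2+D_{a^2})\ell .
$$
Since $\Tr(XYXY)\le\Tr(X^2Y^2)\le\Tr(X^2Y)$, we get from \eqref{eq:traces}
$$(D+D^2)D_a^2\ell\ge-4\Tr(X^2Y)\ge-4g_y.$$
Applying \eqref{eq:traces} to the nonnegative vector $a^2$ gives $(D+D^2)D_{a^2}\ell\ge-g_y$. Thus $\partial_y^2\partial_f^2\Phi(0)\ge-5g_y$. We sum over $y$ and use $\sum_yg_y=2\langle f,Mf\rangle$.
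\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:logconcave}]
We use a result of Lieb and Sokal \cite[Proposition 2.2]{LSok}. Suppose that two polynomials $P(y)$ and $Q(y)$ do not vanish when all variables have positive real part. Then $P(\partial_y)Q(y)$ has the same property or vanishes identically.

Write the ground state polynomial as $\psi(z_x,y)$, where $y$ collects the other variables. It is stable by Lemma \ref{lem:stable}. For $\Re\zeta,\Re\zeta'>0$, consider $\psi(\zeta,\partial_y)\psi(\zeta',y)$. Its part of degree $N$ in $y$ is $\psi(\zeta,0)\psi(0,y)\not\equiv0$. So it has no zeros with $\Re y>0$.

Its value at $y=0$ is a positive multiple of $\sum_kp_k(\zeta\zeta')^k/k!$, where $p_k$ is the probability that $n_x=k$ in the state $\Psi$. By Hurwitz's theorem in $(\zeta,\zeta')$, this value is nonzero. Hence $\sum_kp_kt^k/k!$ has only real zeros, and Newton's inequalities show that $(p_k)$ is log-concave.

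The two tails $k\mapsto\sum_{i\ge k}p_i$ and $k\mapsto\sum_{i\le k}p_i$ are then log-concave too. Let $r=1+\langle|n_x-\rho|\rangle$. By Markov's inequality, each tail falls from at least $3/4$ to at most $1/4$ across an interval of length at most $10r$ containing $\rho$. By log-concavity it loses at least a factor $3$ on each subsequent interval of the same length. The moment bound follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} J.~R. Anglin, P. Drummond and A. Smerzi, \emph{Exact quantum phase model for mesoscopic Josephson junctions}, Phys. Rev. A 64 (2001).

\bibitem{Bar} J. Barta, \emph{Sur la vibration fondamentale d'une membrane}, C. R. Acad. Sci. Paris 204 (1937).

\bibitem{BBCOS} G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati and B. Schlein, \emph{The Lee--Huang--Yang energy for a dilute gas of hard spheres: an upper bound}, arXiv:2603.13084.

\bibitem{BBCS} C. Boccato, C. Brennecke, S. Cenatiempo and B. Schlein, \emph{Bogoliubov theory in the Gross--Pitaevskii limit}, Acta Math. 222 (2019).

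\bibitem{Bog} N.~N. Bogoliubov, \emph{On the theory of superfluidity}, J. Phys. (USSR) 11 (1947).

\bibitem{BB} J. Borcea and P. Br\"and\'en, \emph{The Lee--Yang and P\'olya--Schur programs I}, Invent. Math. 177 (2009).

\bibitem{BBL} J. Borcea, P. Br\"and\'en and T.~M. Liggett, \emph{Negative dependence and the geometry of polynomials}, J. Amer. Math. Soc. 22 (2009).

\bibitem{BPS} L. Bo{\ss}mann, S. Petrat and R. Seiringer, \emph{Asymptotic expansion of low-energy excitations for weakly interacting bosons}, Forum Math. Sigma 9 (2021).

\bibitem{CCD} I. Carusotto, Y. Castin and J. Dalibard, \emph{$N$-boson time-dependent problem: a reformulation with stochastic wave functions}, Phys. Rev. A 63 (2001).

\bibitem{Der} J. Derezi\'nski, \emph{Bosonic quadratic Hamiltonians}, J. Math. Phys. 58 (2017).

\bibitem{DN} J. Derezi\'nski and M. Napi\'orkowski, \emph{Excitation spectrum of interacting bosons in the mean-field infinite-volume limit}, Ann. Henri Poincar\'e 15 (2014).

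\bibitem{FPP} S. Farhat, D. P\'erice and S. Petrat, \emph{Ground state energy of the Bose--Hubbard model with large coordination number with a polaron-type quantum de Finetti theorem}, arXiv:2603.29562.

\bibitem{FWGF} M.~P.~A. Fisher, P.~B. Weichman, G. Grinstein and D.~S. Fisher, \emph{Boson localization and the superfluid-insulator transition}, Phys. Rev. B 40 (1989).

\bibitem{FS} S. Fournais and J.~P. Solovej, \emph{The energy of dilute Bose gases}, Ann. of Math. 192 (2020).

\bibitem{GiS} A. Giuliani and R. Seiringer, \emph{The ground state energy of the weakly interacting Bose gas at high density}, J. Stat. Phys. 135 (2009).

\bibitem{GS} P. Grech and R. Seiringer, \emph{The excitation spectrum for weakly interacting bosons in a trap}, Comm. Math. Phys. 322 (2013).

\bibitem{HV} J.~W. Helton and V. Vinnikov, \emph{Linear matrix inequality representation of sets}, Comm. Pure Appl. Math. 60 (2007).

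\bibitem{JKKZ} M. Janowicz, J. Kaleta, F. Krzy\.zewski and A. Zembrzuski, \emph{Finite-volume and thermodynamic-limit lower bounds for the coherently driven Bose--Hubbard model via the Lieb--Yamazaki method}, arXiv:2610.38464.

\bibitem{Kal} R.~E. Kalman, \emph{When is a linear control system optimal?}, J. Basic Eng. 86 (1964).

\bibitem{LNSS} M. Lewin, P.~T. Nam, S. Serfaty and J.~P. Solovej, \emph{Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math. 68 (2015).

\bibitem{LPR} A.~S. Lewis, P.~A. Parrilo and M.~V. Ramana, \emph{The Lax conjecture is true}, Proc. Amer. Math. Soc. 133 (2005).

\bibitem{LL} E.~H. Lieb and W. Liniger, \emph{Exact analysis of an interacting Bose gas I}, Phys. Rev. 130 (1963).

\bibitem{LSok} E.~H. Lieb and A.~D. Sokal, \emph{A general Lee--Yang theorem for one-component and multicomponent ferromagnets}, Comm. Math. Phys. 80 (1981).

\bibitem{LS} E.~H. Lieb and J.~P. Solovej, \emph{Ground state energy of the one-component charged Bose gas}, Comm. Math. Phys. 217 (2001).

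\bibitem{MSS} A.~W. Marcus, D.~A. Spielman and N. Srivastava, \emph{Interlacing families II}, Ann. of Math. 182 (2015).

\bibitem{MNW} N. Mokrza\'nski, M. Napi\'orkowski and J. Wojtkiewicz, \emph{Ground state energy of the dilute Bose--Hubbard gas on Bravais lattices}, arXiv:2602.16566.

\bibitem{NNS} P.~T. Nam, M. Napi\'orkowski and J.~P. Solovej, \emph{Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations}, J. Funct. Anal. 270 (2016).

\bibitem{ORS} A. Olgiati, N. Rougerie and D. Spehner, \emph{Bosons in a double well: two-mode approximation and fluctuations}, Anal. PDE 16 (2023).

\bibitem{OAI} OpenAI, \emph{Quantum depletion for fixed bounded repulsive potentials}, preprint (2026), github.com/openai/math.

\bibitem{Sei} R. Seiringer, \emph{The excitation spectrum for weakly interacting bosons}, Comm. Math. Phys. 306 (2011).

\bibitem{Sol} J.~P. Solovej, \emph{Upper bounds to the ground state energies of the one- and two-component charged Bose gases}, Comm. Math. Phys. 266 (2006).

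\bibitem{SF} M. Suzuki and M.~E. Fisher, \emph{Zeros of the partition function for the Heisenberg, ferroelectric, and general Ising models}, J. Math. Phys. 12 (1971).

\bibitem{Wei} D. Wei, \emph{Generators of stability-preserving semigroups, spectral gaps, and classical ground-state computation}, arXiv:2609.26802.

\bibitem{WBGL} B. Wong, S. Bravyi, D. Gosset and Y. Liu, \emph{Lee--Yang tensors and Hamiltonian complexity}, arXiv:2602.03605.

\bibitem{YY} H.-T. Yau and J. Yin, \emph{The second order upper bound for the ground energy of a Bose gas}, J. Stat. Phys. 136 (2009).

\end{thebibliography}

\end{document}
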